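\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\RR}{\mathbb{R}}

\title{Basis Pursuit from $O(k)$ Measurements,\\ With Vanishingly Sparse Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a Gaussian matrix, $\ell_1$ minimization needs about $2k\log(N/k)$ measurements to recover a given $k$-sparse vector of length $N\gg k$. The same threshold is observed for many other ensembles, including random expanders. We show that the logarithm is a property of these matrices and not of $\ell_1$ minimization. From lossless expanders placed on the levels of a tree we build a sparse random matrix with $O(k)$ rows, whatever the value of $N$, for which ordinary $\ell_1$ minimization recovers any given $k$-sparse vector with high probability. With $n$ rows, noise is amplified by $(N/k)^{O(k/n)}$, and no decoder achieves an exponent of smaller order. We also determine, up to absolute constants, the least number of measurements that $\ell_1$ minimization needs for every $k$, $N$ and failure probability. As consequences we obtain a weak phase transition that stays bounded away from zero, and centrally symmetric polytopes of dimension $O(k)$, with arbitrarily many vertices, in which almost every set of $k$ vertices spans a face.
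\end{abstract}

\section{Introduction}\label{sec:intro}
Compressed sensing recovers a vector $x\in\RR^N$ with at most $k$ nonzeros from $n\ll N$ measurements $y=Ax$. Sparse matrices $A$ are attractive because they are cheap to store and to apply. The standard decoder is $\ell_1$ minimization, or basis pursuit,
\begin{equation}\label{eq:bp}
\min_{x'\in\RR^N}\|x'\|_1\quad\mbox{subject to}\quad\|Ax'-y\|_1\le\xi,
\end{equation}
where $\xi\ge0$ is the noise level. We say that $A$ \emph{recovers} $x$ if $x$ is the unique solution of \eqref{eq:bp} for $y=Ax$ and $\xi=0$. Guarantees for sparse matrices usually rest on the following graphs.

\begin{definition}\label{def:expander}
A bipartite graph of left degree $d$ is a lossless $(s,d,\epsilon)$-expander if every set $X$ of at most $s$ left vertices has a set of neighbors $\Gamma(X)$ of size at least $(1-\epsilon)d|X|$.
\end{definition}

Berinde et al.\ \cite{BGIKS} proved that adjacency matrices of such graphs recover $k$-sparse vectors with $n=O(k\log(N/k))$. Bah and Tanner \cite{BT} gave quantitative versions of this guarantee, as phase transitions in the variables $\delta=n/N$ and $\rho=k/n$, and compared them with guarantees for Gaussian matrices.

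The benchmark for recovering a given vector is the weak phase transition $\rho_W(\delta)$ of Gaussian matrices \cite{Donoho,DT09}. It satisfies $\rho_W(\delta)\sim1/(2\log(1/\delta))$ as $\delta\to0$, so that $n\approx2k\log(N/k)$. The same curve has been proved for broad classes of matrices with independent entries \cite{BLM,OT}, and observed for Fourier, Hadamard and expander matrices \cite{BGIKS,DTuniv}. If one matrix must recover \emph{all} $k$-sparse vectors, the factor $\log(N/k)$ is necessary for every design \cite{LN,FPRU}. For a given vector, to our knowledge, $O(k)$ measurements were known to suffice only with another decoder or with prior knowledge of the signs of $x$.

Our main contribution is to show that $O(k)$ measurements suffice for \eqref{eq:bp} itself, and to find how the logarithm returns as the failure probability tends to zero. Section \ref{sec:main} states these results, and Section \ref{sec:impl} gives their consequences for phase transitions and polytopes.

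\subsection{Main results}\label{sec:main}
Logarithms are natural, and $C,c>0$ denote absolute constants. We write $f\asymp g$ if $cg\le f\le Cg$. The restriction of $x$ to a set $S$ is $x_S$, and $x_k$ is a best $k$-term approximation of $x$.

\begin{theorem}\label{thm:main}
For all $2\le k\le N$ and $n\ge Ck$ there is a random $n\times N$ matrix $A$ with the following properties.
\begin{enumerate}
\item Each column has $\ell_1$ norm at most $1$, and its number of nonzeros is at most
\[
C\,\frac nk\,\min\left\{k^{1/4},\,(N/k)^{Ck/n}\right\}.
\]
\item For each $x\in\RR^N$ the following holds with probability at least $1-k^{-cn/k}$. Whenever $\|y-Ax\|_1\le\xi$, every solution $\hat x$ of \eqref{eq:bp} satisfies
\begin{equation}\label{eq:error}
\|\hat x-x\|_1\le C(N/k)^{Ck/n}\left(\|x-x_k\|_1+\xi\right).
\end{equation}
In particular, $A$ then recovers $x$ if $x$ is $k$-sparse.
\end{enumerate}
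\end{theorem}

The distribution of $A$ depends only on $(k,n,N)$. Nothing is assumed about the support, signs or magnitudes of $x$.

\begin{definition}
Let $n^*(k,N,\eta)$ be the least $n$ for which some random $n\times N$ matrix recovers each $k$-sparse vector with probability at least $1-\eta$.
\end{definition}

\begin{theorem}\label{thm:sampling}
Let $2\le k\le N$ and $0\le\eta\le1/e$. Put $L=\log(eN/k)$, $p=\log(1/\eta)\in[1,\infty]$ and $u=\min\{p,L\}$. Then
\begin{equation}\label{eq:sampling}
n^*(k,N,\eta)\asymp k+\frac{ku}{\log(2+ku/p)}.
\end{equation}
\end{theorem}

For $\eta\ge1/k$ this gives $n^*\asymp k$. For $\eta=e^{-k}$ and $L\le k$ it gives $n^*\asymp kL/\log(2+L)$. For $\eta\le e^{-kL}$ it gives the classical value $n^*\asymp kL$.

\subsection{Implications for phase transitions and polytopes}\label{sec:impl}
When $k$, $n$ and $N$ grow proportionally, the matrices have a bounded number of nonzeros per column. They are therefore vanishingly sparse in the sense of \cite{BT}.

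\begin{corollary}\label{cor:phase}
There is an absolute constant $\rho_0>0$ with the following property. Let $(k,n,N)\to\infty$ with $n/N\to\delta\in(0,1)$ and $k/n\to\rho\in(0,\rho_0)$. Then there are random $n\times N$ matrices, with at most $C(\rho\delta)^{-1/5}$ nonzeros per column, that recover each $k$-sparse vector with probability tending to one exponentially in $n$.
\end{corollary}

The constant $\rho_0$ does not depend on $\delta$, so it exceeds $\rho_W(\delta)$ by an unbounded factor as $\delta\to0$.

A centrally symmetric polytope with $2N$ vertices has $2^k\binom Nk$ sets of $k$ vertices that contain no antipodal pair. Let $\eta^*(k,n,N)$ be the least possible fraction of these sets that are not vertex sets of $(k-1)$-dimensional faces, over all such polytopes of dimension at most $n$.

\begin{corollary}\label{cor:poly}
If $2\le k\le N$ and $n\ge Ck$, then $\eta^*(k,n,N)\le k^{-cn/k}$. If also $N\ge k^{20n/k}$, then $\eta^*(k,n,N)\ge k^{-13n/k}$.
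\end{corollary}

Barvinok and Novik \cite{BN} proved a lower bound of order $2^{-n}$ on this fraction for large $N$. Barvinok, Lee and Novik \cite{BLN} showed that it can be exponentially small in $n$ for fixed $k$. Corollary \ref{cor:poly} determines the exponent up to a constant factor, for all $k\le cn$.

Section \ref{sec:derivation} explains the construction and proves the key lemmas. Section \ref{sec:decoders} compares our guarantees with those of other decoders. Section \ref{sec:proofs} proves the theorems and corollaries, and Section \ref{sec:appendix} supplies the expanders.

\section{Discussion and derivation of the main results}\label{sec:derivation}

\subsection{Discussion on main results}
Our matrices have many nearly parallel columns. Suppose that a cluster of columns lies on a sphere of bounded dimension, and that only one of them is in the support of $x$. The curvature of the sphere lets \eqref{eq:bp} identify that column, however large the cluster is. The problem arises when two support columns fall in one cluster.

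Replacing each vertex of a neighborly polytope by a cluster is an idea of \cite{BLN}, the closest earlier work that we know. A single level of clusters cannot give Theorem \ref{thm:main}. To avoid all collisions it needs about $k^2$ clusters, and then the usual matrices need order $k\log k$ rows.

We use only $O(k)$ clusters and accept that a constant fraction of the support collides. Each cluster is split into $q$ subclusters, these are split again, and each level gets its own measurements. The difficulty is that measurements at level $j$ disturb the clusters already resolved at coarser levels. Three rates decide the outcome.
\begin{enumerate}
\item Curvature gives a margin of order $9^{-j}$ between columns that part at level $j$. This needs a sphere of dimension only $O(\log q)$.
\item An expander keeps the disturbance below that margin at a cost of $O(j3^{8j}\log q)$ rows per unresolved support index.
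\item About $kq^{1-j}$ support indices are unresolved before level $j$.
\end{enumerate}
For a large constant $q$ the total cost is therefore $O(k)$.

Several ingredients have earlier sources. Summing a vector over the nodes of a tree is the pyramid transform used in \cite{IP}. Geometrically shrinking measurement budgets appear in \cite{GLPS}, and quadratic margins in the certificates of \cite{CFG}. Lemma \ref{lem:block} adapts the collision count of \cite{BGIKS}. Lemma \ref{lem:lower} combines the volume argument of \cite{LN,BN,FPRU} with Shearer's inequality.

Our constants are large. We thus improve on $\rho_W(\delta)$ only for small $\delta$, and we do not determine the best $\rho_0$. The expanders are obtained by the probabilistic method.

\subsection{Key Lemmas}
We first need an expander bound in which each left vertex carries a vector. We use a standard form of Dvoretzky's theorem \cite{FLM}: for $d\ge C_0r$ there are $g_1,\ldots,g_d\in\RR^r$ such that, for all $w\in\RR^r$,
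\begin{equation}\label{eq:frame}
\frac1d\sum_{e=1}^d\langle g_e,w\rangle^2\le\|w\|_2^2,\quad
\frac1d\sum_{e=1}^d|\langle g_e,w\rangle|\ge\frac{\|w\|_2}2.
\end{equation}
Standard Gaussian vectors multiplied by $2/3$ have this property with positive probability.

\begin{lemma}\label{lem:block}
Let $V$ be a finite set, let $r\ge1$ and $1\le s\le|V|/2$ be integers, and let $0<\gamma<1$. There are an integer $d=O(\gamma^{-2}(r+\log(|V|/s)))$ and a linear map $B$ on $(\RR^r)^V$ with $O(\gamma^{-2}sd)$ rows such that:
\begin{enumerate}
\item If $Z$ has a single nonzero block $Z_v$, then $BZ$ has at most $d$ nonzeros and $\|BZ\|_1\le\|Z_v\|_2$.
\item For all $Z$ and all $U\subset V$ with $|U|\le s$,
\begin{equation}\label{eq:block}
\sum_{v\in U}\|Z_v\|_2\le\gamma\sum_{v\in V}\|Z_v\|_2+2\|BZ\|_1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=(\gamma/7)^2$. Proposition \ref{pro:exist} gives a lossless $(2s,d,\epsilon)$-expander with left vertex set $V$, with $d\ge C_0r$ of the stated order, and with $O(sd/\epsilon)$ right vertices. Give the $e$-th edge at $v$ the value $\langle g_e,Z_v\rangle/d$. The entry of $BZ$ at a right vertex is the sum of the values of its edges. By \eqref{eq:frame} and Cauchy--Schwarz, the absolute values on any $f$ edges at $v$ sum to at most $\sqrt{f/d}\,\|Z_v\|_2$. Taking $f=d$ proves 1).

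For 2), order $V$ by nonincreasing $\|Z_v\|_2$. It suffices to take $U$ to be the first $s$ vertices. At each vertex of $\Gamma(U)$, call every edge except the one from the earliest left vertex a \emph{collision}. Let $f_v$ be the number of collisions at $v\in V$. The triangle inequality at each vertex of $\Gamma(U)$ and \eqref{eq:frame} give
\begin{equation}\label{eq:collide}
\|BZ\|_1\ge\frac12\sum_{v\in U}\|Z_v\|_2-2\sum_{v\in V}\sqrt{f_v/d}\,\|Z_v\|_2.
\end{equation}

We claim that the first $t$ vertices have at most $3\epsilon dt$ collisions, for every $t$. For $t\le s$, expansion bounds the number by $\epsilon dt$. If $T$ is disjoint from $U$ and $|T|\le s$, then
\[
(1-\epsilon)d(s+|T|)\le|\Gamma(U\cup T)|\le d(s+|T|)-\sum_{v\in T}f_v,
\]
so $T$ has at most $2\epsilon ds$ collisions. For $t>s$, the vertices in positions $s+1,\ldots,t$ split into at most $t/s$ such sets. This proves the claim.

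Summation by parts now gives
\[
\sum_v(f_v/d)\|Z_v\|_2\le3\epsilon\sum_v\|Z_v\|_2.
\]
By Cauchy--Schwarz, the last sum in \eqref{eq:collide} is at most $\sqrt{3\epsilon}\sum_v\|Z_v\|_2$. Since $4\sqrt{3\epsilon}\le\gamma$, we obtain \eqref{eq:block}.
\end{proof}

Next we place the leaves of a tree on a sphere. The dimension of the sphere does not depend on the height of the tree.

\begin{lemma}\label{lem:sphere}
Let $R,H\ge1$ be integers and $q=2^R$. There is a map $\phi$ from $[q]^H$ to the unit sphere of $\RR^{8R+1}$ such that, if $\lambda$ and $\lambda'$ first differ in position $h$, then
\begin{equation}\label{eq:margin}
0\le\langle\phi(\lambda),\phi(\lambda')\rangle\le1-9^{-h}/32.
\end{equation}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a Hamming ball of radius $2R$ contains at most a fraction $e^{-R}$ of $\{0,1\}^{8R}$. A greedy choice therefore gives words $w(1),\ldots,w(q)$ at mutual distance at least $2R$. Put
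\[
t(\lambda)=\frac1{\sqrt{8R}}\sum_{j=1}^H3^{-j}w(\lambda_j),\qquad
\phi=\left(t,\sqrt{1-\|t\|_2^2}\right).
\]
Here $\|t\|_2\le1/2$, and all entries of $\phi$ are nonnegative. In each coordinate where $w(\lambda_h)$ and $w(\lambda'_h)$ differ, the two sums differ by at least $3^{-h}-\sum_{j>h}3^{-j}\ge3^{-h}/2$. Hence $\|\phi(\lambda)-\phi(\lambda')\|_2^2\ge9^{-h}/16$, which gives \eqref{eq:margin}.
\end{proof}

We can now define the matrix. Fix $2\le k\le N$ and an integer $R\ge40$, and put
\[
q=2^R,\qquad b=3^9.
\]
Let $H$ be the least positive integer with $kq^H\ge N$, so that
\begin{equation}\label{eq:height}
2^{H-1}\le(N/k)^{1/R}.
\end{equation}
Fix an integer $J$ with $1\le J\le H$ and $b^{J-1}\le k$. For $1\le j\le J$ put
\[
V_j=[k]\times[q]^j,\quad s_j=\lceil kb^{1-j}\rceil,\quad\gamma_j=9^{-j}/216.
\]
Let $B_j$ be the map of Lemma \ref{lem:block} for $V_j$, $r=8R+1$, $s_j$ and $\gamma_j$. The elements of $V_j$ are the \emph{nodes of level $j$}.

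\begin{definition}\label{def:matrix}
Label the columns by a uniformly random injection from $[N]$ into $[k]\times[q]^H$. If column $l$ has label $(\lambda_0,\ldots,\lambda_H)$, put $\phi_l=\phi(\lambda_1,\ldots,\lambda_H)$ and $v_j(l)=(\lambda_0,\ldots,\lambda_j)$. For $z\in\RR^N$ and $v\in V_j$ let
\[
Z^j_v=\sum_{l:\,v_j(l)=v}z_l\phi_l.
\]
The matrix $A=A(R,J)$ is given by
\[
Az=J^{-1}\left(B_1Z^1,\ldots,B_JZ^J\right).
\]
\end{definition}

\begin{lemma}\label{lem:size}
The matrix $A(R,J)$ has at most $C_1Rk$ rows, where $C_1$ is absolute. Each column has $\ell_1$ norm at most $1$ and $O(128^JR)$ nonzeros.
\end{lemma}

\begin{proof}
We have $\log(|V_j|/s_j)\le j\log(qb)\le Rj$, so $B_j$ has degree $d_j=O(Rj3^{4j})$. Since $b^{J-1}\le k$, we also have $s_j\le2kb^{1-j}$. Thus $B_j$ has $O(3^{4j}s_jd_j)=O(Rkj3^{-j})$ rows, and these sum to $O(Rk)$. The claims about columns follow from part 1) of Lemma \ref{lem:block} and $\sum_{j\le J}j81^j=O(128^J)$.
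\end{proof}

\begin{definition}\label{def:separated}
Let $S\subset[N]$ with $|S|\le k$. The \emph{depth} of $i\in S$ is the least $j\ge1$ such that no other element of $S$ has the node $v_j(i)$. The set $S$ is \emph{separated} if all depths are at most $J$ and, for each $j$, at most $s_j$ elements have depth $j$.
\end{definition}

\begin{lemma}\label{lem:prob}
A fixed set $S$ with $|S|\le k$ fails to be separated with probability at most
\begin{equation}\label{eq:prob}
\sum_{j=1}^{J-1}q^{-jkb^{-j}/4}+\mathbf 1_{\{J<H\}}\,kq^{-J}.
\end{equation}
\end{lemma}

\begin{proof}
Reveal the labels of $S$ one at a time. Let $X_j$ count the elements whose node of level $j$ is already occupied. At most $k$ of the $kq^j$ nodes are occupied, and an occupied node has fewer free labels than an unoccupied one. Hence $X_j$ is stochastically dominated by a binomial variable with parameters $k$ and $q^{-j}$. At most $2X_j$ elements share their node of level $j$, so at most $2X_j$ have depth greater than $j$.

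The condition for depth $1$ always holds because $s_1=k$. If the condition for depth $j+1$ fails, then $X_j\ge t:=kb^{-j}/2$. By the Chernoff bound this has probability at most
\[
(ekq^{-j}/t)^t=(2eb^jq^{-j})^t\le q^{-jt/2},
\]
since $(2eb)^2\le2^{40}\le q$. Finally, some depth exceeds $J$ only if $X_J\ge1$. This has probability at most $kq^{-J}$. It is impossible when $J=H$, because the labels are distinct.
\end{proof}

The next lemma is the main step. It is a null space property for a single support set.

\begin{lemma}\label{lem:nsp}
Let $S$ be separated and $\tau=9^{-H}/64$. Then for all $z\in\RR^N$,
\begin{equation}\label{eq:nsp}
\|z_S\|_1\le(1-\tau)\|z_{S^c}\|_1+3J\|Az\|_1.
\end{equation}
\end{lemma}

\begin{proof}
For $i\in S$ of depth $j$, define its cluster and cluster sum by
\[
K_i=\{l:v_j(l)=v_j(i)\},\qquad Y_i=\sum_{l\in K_i}z_l\phi_l=Z^j_{v_j(i)}.
\]
Any two clusters are nested or disjoint, and each contains exactly one element of $S$. They are therefore disjoint. Put $\alpha=\sum_{i\in S}\|Y_i\|_2$.

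For $l\in K_i\setminus\{i\}$, let $h(l)\in\{2,\ldots,H\}$ be the first position in which the labels of $l$ and $i$ differ. For $l$ in no cluster, put $h(l)=1$. This defines $h$ on $S^c$. Let
\[
\beta_j=\sum_{l\notin S:\,h(l)\le j}|z_l|.
\]
We claim that, for $1\le j\le J$,
\begin{equation}\label{eq:transport}
\sum_{v\in V_j}\|Z^j_v\|_2\le\alpha+2\beta_j.
\end{equation}
To see this, modify $Z^j$ as follows. For $l\in K_i$, move the term $z_l\phi_l$ from the node $v_j(l)$ to the node $v_j(i)$. For $l$ in no cluster, delete the term. Only terms with $l\notin S$ and $h(l)\le j$ are affected, and each changes the sum of block norms by at most $2|z_l|$. Afterwards the block at $v$ is the sum of those $Y_i$ with $v_j(i)=v$, so the sum of block norms is at most $\alpha$. This proves \eqref{eq:transport}.

Apply \eqref{eq:block} at level $j$ to the nodes $v_j(i)$ of the at most $s_j$ elements of depth $j$. Summing over $j$ and using \eqref{eq:transport} gives
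\[
\alpha\le\sum_{j=1}^J\gamma_j(\alpha+2\beta_j)+2J\|Az\|_1.
\]
Now $\sum_j\gamma_j\le1/3$ and $\sum_{j\ge h}\gamma_j\le9^{-h}/192$. Therefore
\begin{equation}\label{eq:alpha}
\alpha\le\sum_{l\notin S}\frac{9^{-h(l)}}{64}|z_l|+3J\|Az\|_1.
\end{equation}

Taking the inner product of $Y_i$ with $\phi_i$ and using \eqref{eq:margin}, we get
\[
|z_i|\le\|Y_i\|_2+\sum_{l\in K_i\setminus\{i\}}\left(1-\frac{9^{-h(l)}}{32}\right)|z_l|.
\]
Sum this over $i\in S$ and substitute \eqref{eq:alpha}. If $l\notin S$ lies in a cluster, the coefficient of $|z_l|$ is $1-9^{-h(l)}/64$. Otherwise it is $1/576$. Both are at most $1-\tau$.
\end{proof}

The last lemma holds for every matrix and gives our lower bounds.

\begin{lemma}\label{lem:lower}
Let $2\le k\le N$, $m=\lfloor k/2\rfloor$ and $Q=\lfloor N/m\rfloor$. Suppose that a random $n\times N$ matrix recovers each $k$-sparse vector with probability at least $1-\eta$. Then for every integer $1\le s\le m$,
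\begin{equation}\label{eq:lower}
\eta+\left(2Q^{-3/4}\right)^s\ge(1+8m/s)^{-ns/m}.
\end{equation}
\end{lemma}

\begin{proof}
Index $mQ$ of the coordinates by $[m]\times[Q]$. For $a\in[Q]^m$ and $T\subset[m]$, let $x^T_a$ be the indicator vector of $\{(i,a_i):i\in T\}$, and write $x_a=x_a^{[m]}$. Draw $a,a'\in[Q]^m$ and an $s$-element set $I\subset[m]$ independently and uniformly. Put
\[
T=\{i\in I:a_i\ne a'_i\},\qquad w=x_a-x^T_{a'}.
\]
Then $w$ is $k$-sparse and $\|w\|_1=m+|T|$. By averaging, we can fix a matrix $A$ that fails to recover $w$ with probability at most $\eta$.

Give the range of $A$ the norm $\|y\|_A=\min\{\|x\|_1:Ax=y\}$. Every $Ax_a$ lies in the ball of radius $m$. By comparison of volumes, this ball is covered by at most $M=(1+8m/s)^n$ balls of radius $s/4$. Hence $[Q]^m$ has a partition into at most $M$ parts such that
\begin{equation}\label{eq:close}
\|A(x_a-x_{a''})\|_A\le s/2
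\end{equation}
whenever $a$ and $a''$ lie in the same part.

Let $E$ be the event that the part containing $a$ has an element $a''$ that agrees with $a'$ on $I$. Shearer's inequality \cite{CGFS} states that, for a subset of $[Q]^m$ of density $\mu$, the densities of its projections to the $s$-element sets $I$ have geometric mean at least $\mu^{s/m}$. The same bound holds for their arithmetic mean. If the parts have densities $\mu_1,\mu_2,\ldots$, convexity then gives
\[
\Prob(E)\ge\sum_t\mu_t^{1+s/m}\ge M^{-s/m}.
\]

On $E$ we have $w=(x_a-x_{a''})+x_{a''}^{[m]\setminus T}$. By \eqref{eq:close}, $\|Aw\|_A\le s/2+m-|T|$. If $|T|>s/4$, this is less than $\|w\|_1$, so $A$ does not recover $w$. A union bound over the possible sets $T$ gives $\Prob(|T|\le s/4)\le2^sQ^{-3s/4}$, and \eqref{eq:lower} follows.
\end{proof}

\section{Noise amplification and Compressed Sensing algorithms}\label{sec:decoders}

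\subsection{Noise amplification}
Recovery with a bounded error constant needs order $k\log(N/k)$ measurements, even for a given vector and any decoder \cite{DIPW}. Some growth of the factor in \eqref{eq:error} is thus unavoidable. The following standard packing argument shows that its exponent has the right order.

\begin{proposition}\label{pro:noise}
Let $A$ be a random $n\times N$ matrix whose columns have $\ell_1$ norm at most $1$. Suppose that for every $k$-sparse $x$, every $\xi>0$ and every $\zeta$ with $\|\zeta\|_1\le\xi$, a measurable decoder given $(A,Ax+\zeta,\xi)$ returns $\hat x$ with $\|\hat x-x\|_1\le D\xi$ with probability at least $1/2$. Then
\[
(1+2D)^n\ge\tfrac12\left(\lfloor N/k\rfloor/4\right)^{k/2}.
\]
\end{proposition}

\begin{proof}
Put $Q=\lfloor N/k\rfloor$. A Hamming ball of radius $k/2$ in $[Q]^k$ has at most $2^kQ^{k/2}$ words. A greedy choice therefore gives $M\ge(Q/4)^{k/2}$ zero-one vectors with $k$ ones and mutual $\ell_1$ distances greater than $k$. Draw $x$ uniformly from them, and draw $\zeta$ uniformly from the $\ell_1$ ball of radius $\xi=k/(2D)$. Fix an $A$ for which the success probability is at least $1/2$. Every observation lies in the $\ell_1$ ball of radius $k+\xi$, and is decoded successfully for at most one $x$. Hence $1/2\le(k+\xi)^n/(M\xi^n)$.
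\end{proof}

\subsection{Other algorithms and their guarantees}
Several decoders other than \eqref{eq:bp} need only $O(k)$ measurements. Prony's method uses $2k$; see \cite{FR}. Peeling decoders use $O(k)$ with sparse matrices \cite{BJCC}. Message passing with spatially coupled matrices approaches $n=k$ when the distribution of the entries of $x$ is known \cite{KMSSZ,DJM}. Xu and Cho \cite{XC} raise the phase transition by combining nonisometric matrices with reweighted $\ell_1$ minimization.

For linear programming, $2k+1$ measurements suffice when $x$ is known to be nonnegative, because cyclic polytopes are neighborly \cite{DT05}. Centrally symmetric polytopes cannot be so neighborly \cite{LN}, which is why unknown signs cost a logarithm in uniform recovery. Theorem \ref{thm:sampling} shows that they cost only a constant factor when a failure probability of $1/k$ is allowed.

\section{Proof of main results}\label{sec:proofs}

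\subsection{Proof of Theorem \ref{thm:main}}
Put $R=\lfloor n/(C_1k)\rfloor$, which is at least $120$ if $C$ is large. Let $J_0=1+\lfloor\frac12\log_bk\rfloor$ and $J=\min\{J_0,H\}$. Take $A(R,J)$ and add zero rows until it has $n$ rows. Since $128<\sqrt b$, the choice of $J$ and \eqref{eq:height} give
\[
128^{J-1}\le\min\left\{k^{1/4},(N/k)^{7/R}\right\}.
\]
Part 1) now follows from Lemma \ref{lem:size}.

Let $S$ be the support of $x_k$. For $j<J$ we have $kb^{-j}\ge\sqrt k$, so the sum in \eqref{eq:prob} is at most $2q^{-\sqrt k/4}\le2k^{-R/30}$. If $J<H$, then $J=J_0$ and $q^{-J}\le k^{-R/30}$. Thus $S$ is separated except with probability
\begin{equation}\label{eq:failure}
(k+2)k^{-R/30}\le k^{-R/60}.
\end{equation}

Suppose that $S$ is separated, and let $z=\hat x-x$. Both $x$ and $\hat x$ are feasible, so $\|Az\|_1\le2\xi$. The inequality $\|\hat x\|_1\le\|x\|_1$ gives $\|z_{S^c}\|_1\le\|z_S\|_1+2\|x_{S^c}\|_1$. Together with \eqref{eq:nsp}, this gives
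\[
\tau\|z_{S^c}\|_1\le2\|x_{S^c}\|_1+6J\xi.
\]
A second use of \eqref{eq:nsp} gives
\begin{equation}\label{eq:final}
\|z\|_1\le2\|z_{S^c}\|_1+6J\xi\le\frac{4\|x_{S^c}\|_1+18J\xi}\tau.
\end{equation}
Finally, $J/\tau\le64\cdot18^H=O((N/k)^{5/R})$ by \eqref{eq:height}. This proves \eqref{eq:error}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:sampling}}
Write $\theta=ku/p\le k$ and $\Lambda=\log(2+\theta)$, with $\theta=0$ when $p=\infty$.

\emph{Upper bound.} The derivation of \eqref{eq:final} applies to every $A(R,J)$, so a vector with separated support is recovered. Take
\[
R=\lceil64(1+u/\Lambda)\rceil,\quad
J_0=1+\left\lfloor\tfrac12\log_b\max\{1,\theta\}\right\rfloor,
\]
and $J=\min\{J_0,H\}$. By Lemma \ref{lem:size}, the number of rows has the order stated in \eqref{eq:sampling}. It remains to bound \eqref{eq:prob} by $\eta$.

We have $\Lambda\le22J_0$, and hence $q^{J_0}\ge e^{2(\Lambda+u)}$. If $p\ge L$, then $q^{J_0}\ge N/k$, so $J=H$ and the last term of \eqref{eq:prob} vanishes. If $p<L$, then $u=p$ and $\theta=k$, so that term is at most $kq^{-J_0}\le k(k+2)^{-2}e^{-2p}\le\eta/2$.

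The sum in \eqref{eq:prob} is empty unless $\theta\ge b^2$. In that case $\sqrt\theta\ge\Lambda$, and for $j<J$,
\[
Rkb^{-j}\ge\frac{64uk}{\Lambda\sqrt\theta}=\frac{64p\sqrt\theta}\Lambda\ge64p.
\]
The sum is then at most $\sum_{j\ge1}2^{-16jp}\le\eta/2$.

\emph{Lower bound.} Suppose that $n<k$, and let $x$ have exactly $k$ nonzeros. Every $n\times N$ matrix has a nonzero kernel vector $z$ supported on the support of $x$. For small $t>0$, one of $x\pm tz$ has $\ell_1$ norm at most $\|x\|_1$, so $x$ is not recovered. Hence $n^*\ge k$. This proves the lower bound when $u\le12$.

Now let $u>12$. Apply Lemma \ref{lem:lower} with $n=n^*$ and $s=\min\{m,\lceil p/L\rceil\}$. One of the two terms on the left of \eqref{eq:lower} is at least half of the right side, so
\[
\frac nm\log\left(1+\frac{8m}s\right)\ge\min\left\{\frac ps,\frac34\log Q\right\}-2\log2.
\]
We have $p/s\ge u/2$. Also $Q\ge N/k$, so $\log Q\ge u-1$. The right side is therefore at least $u/2-3\ge u/4$. On the left, $m/s\le\max\{1,\theta\}$, so the logarithm is at most $4\Lambda$. Since $m\ge k/3$, we conclude that $n^*\ge ku/(48\Lambda)$.\hfill$\square$

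\subsection{Main Corollaries}

\subsubsection{Corollary \ref{cor:phase}}
Take $\rho_0=1/(40C_1)$, $R=40$ and $J=H$. Since $N/k\to1/(\rho\delta)$, the height $H$ is bounded. For large $k$ we thus have $b^{J-1}\le k$ and $C_1Rk\le n$. By Lemma \ref{lem:size} and \eqref{eq:height}, each column has $O((\rho\delta)^{-7/40})$ nonzeros. By Lemma \ref{lem:prob} and \eqref{eq:final}, recovery fails with probability at most $Hq^{-kb^{-H}/4}$, which is exponentially small in $n$.\hfill$\square$

\subsubsection{Corollary \ref{cor:poly}}
Let $A$ have columns $A_l$, and let $x\ne0$ have support $S$. By \cite[Theorem 4.30]{FR}, $A$ recovers $x$ if and only if the columns in $S$ are linearly independent and some vector $g$ satisfies
\[
\langle g,A_i\rangle=\mathrm{sgn}(x_i)\ \ (i\in S),\qquad|\langle g,A_l\rangle|<1\ \ (l\notin S).
\]
Equivalently, the points $\mathrm{sgn}(x_i)A_i$ are the vertices of a face of $P=\mathrm{conv}\{\pm A_l\}$ that is a simplex and contains no other signed column.

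For the upper bound, use the matrix of Theorem \ref{thm:main}. By \eqref{eq:failure} and averaging, some labeling separates all but a fraction $k^{-R/60}$ of the $k$-element sets. Each separated set gives a $(k-1)$-dimensional face for every choice of signs. Every singleton is separated, so $P$ has exactly $2N$ vertices.

For the lower bound, take a polytope attaining $\eta^*$. Form a matrix from one vertex of each antipodal pair, and give its columns a uniformly random order and random signs. Extend the sign pattern of a given $k$-sparse $x$ to exactly $k$ positions. With probability $1-\eta^*$ the extended pattern gives a face that is a simplex. The original pattern then gives one too, so $x$ is recovered. Lemma \ref{lem:lower} with $s=1$ now yields
\[
\eta^*\ge k^{-12n/k}-2(N/k)^{-3/4},
\]
because $1+8m\le k^4$ and $m\ge k/3$. For $N\ge k^{20n/k}$ the second term is at most half of the first. Hence $\eta^*\ge k^{-13n/k}$.\hfill$\square$

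\section{Appendix}\label{sec:appendix}
We include the usual probabilistic proof that the required expanders exist; see \cite{BT} for its history.

\begin{proposition}\label{pro:exist}
Let $1\le s\le M$ be integers and $0<\epsilon<1$. For every integer $d\ge(2+\log(M/s))/\epsilon$ there is a lossless $(s,d,\epsilon)$-expander with $M$ left vertices and $d\lceil e^2s/\epsilon\rceil$ right vertices.
\end{proposition}

\begin{proof}
Split the right vertices into $d$ groups of size $w=\lceil e^2s/\epsilon\rceil$. Join each left vertex to one uniformly random vertex of each group, independently. Fix $t\le s$ left vertices and reveal their $dt$ edges in turn. Each edge meets an earlier one with conditional probability at most $t/w$. By the Chernoff bound, at least $\epsilon dt$ edges do so with probability at most
\[
\left(\frac{et}{\epsilon w}\right)^{\epsilon dt}\le\left(\frac t{es}\right)^{\epsilon dt}\le\left(\frac t{e^2M}\right)^t.
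\]
There are at most $(eM/t)^t$ sets of size $t$. The graph therefore fails to be an expander with probability at most $\sum_{t\ge1}e^{-t}<1$.
\end{proof}

\end{document}
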